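\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SO}[1]{\operatorname{SO}(#1)}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\Max}{\mathcal M}
\newcommand{\CC}{\mathsf C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eff}{{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
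\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\proofref}[1]{\noindent{\it(Proved in Section~\ref{#1}.)}}

\title{A homogenized bending--torsion theory for rods\\ with arbitrary bounded prestrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\Gamma$-limit in the bending regime of nonlinearly elastic composite rods whose prestrain is any measurable, thickness-dependent, orientation-preserving tensor field that is bounded together with its inverse. We assume no smallness, periodicity, continuity or separation of scales. For stored energies with standard growth, the limit along a subsequence is either $+\infty$ or a bending--torsion model with a quadratic energy and a spontaneous curvature. We also treat energies that take the value $+\infty$, under conditions that include the setting of Bauer, Neukamm and Sch\"affner, and we show that for such energies some condition is necessary. The main tool is a linear geometric rigidity estimate for pairs of maps and merely measurable prestrain, valid in every dimension. For periodic prestrain of order one we give cell formulas. In that case the ground state has a screw symmetry, and unless the screw angle is $0$ or $\pi$, the effective rod is transversely isotropic and has no spontaneous bending.
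\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivation.}
A prestrain of the order of the thickness $h$ bends a rod on the scale of its length. A larger prestrain may twist, kink or coil it on every scale down to $h$. The ground state then oscillates rapidly and is not known explicitly. We ask whether such a body still behaves like a Kirchhoff rod.

\paragraph{Overview of results.}
On the rescaled domain $\Omega=(0,\ell)\times S$ we study
\begin{equation}\label{energy}
\I^h(u)=\frac1{h^2}\int_\Omega W_h\big(x,\nabla_hu(x)A_h^{-1}(x)\big)\,dx .
\end{equation}
Bauer, Neukamm and Sch\"affner \cite{BNS} found the $\Gamma$-limit for locally periodic materials and $A_h^{-1}=\Id+hB_h$, where $B_h$ converges strongly two-scale in $L^2$ and $h\|B_h\|_{L^\infty}\to0$. For materials with standard $p$-growth, Theorem~\ref{T:main} replaces all of these hypotheses by
\[
|A_h|\le L,\qquad |A_h^{-1}|\le L,\qquad \det A_h>0 .
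\]
Deformations are described by a rotation field $R$ and a stretch $a$ \emph{relative to an arbitrary sequence of bounded energy}. In these variables the limit is always a local quadratic functional. The same conclusion holds for all material laws of \cite{BNS} if some sequence of bounded energy has uniformly small elastic strain. It also holds for a class of laws that blow up under compression, if some sequence of bounded energy is locally bi-Lipschitz. The statement for all laws of \cite{BNS} and all bounded prestrains is false (Proposition~\ref{P:counter}).

The proof has two main ingredients. The first is Theorem~\ref{T:rig}: two maps whose gradients are $L^p$-close to $\SO n A(x)$ differ by a rigid motion up to an error of the same order. The constant depends on $A$ only through $L$, and $A$ need not be compatible. The second is a comparison argument that adds correctors to, or subtracts them from, a given sequence. It leaves unchanged the energy that concentrates in regions of large strain, which linearization cannot describe.

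\paragraph{Survey of the literature.}
Mora and M\"uller \cite{MM} derived the bending--torsion theory from the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. Without prestrain, periodic composites are treated by Neukamm \cite{N12} and arbitrary composites by Marohni\'c and Vel\v ci\'c \cite{MV}. Prestrain of order $h$ is studied in \cite{CRS,KO,BNS}. Large prestrain, or a curved reference configuration, is considered in \cite{Sca,KS} for smooth geometries that do not oscillate with $h$. Neukamm and Richter \cite{NR} linearize and homogenize bulk composites whose prestrain is close to a periodic stress-free joint. The works closest to Theorem~\ref{T:main} are \cite{BNS,MV,NR}.

Rigidity relative to a given map is known for $C^1$-immersions \cite{CM}, with a constant that depends on the immersion, and for piecewise bi-Lipschitz maps \cite{NR}. For smooth metrics see \cite{LP,KMS,CDM}. Lorent proved qualitative rigidity for pairs of maps under a condition of integrable dilatation \cite{Lo1}, and a H\"older-type estimate for pairs of planar quasiregular maps \cite{Lo2}. These results allow degenerate metrics. Theorem~\ref{T:rig} requires uniform ellipticity and gives the optimal, linear, rate. We take from \cite{Lo1} the idea of applying \cite{FJM} away from the branch set, whose complement is connected. We combine it with a degree argument and with the local oscillation method of Str\"omberg and Lerner \cite{St,Le}.

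\paragraph{Structure of the paper.}
Section~\ref{S:main} states the main results. Section~\ref{S:per} gives cell formulas for periodic prestrain, and Section~\ref{S:ex} contains examples. The proofs are in Section~\ref{S:proofs}.

\subsection{Notation}
\begin{itemize}
\item $S\subset\R^2$ is a bounded, connected Lipschitz domain, $\omega=(0,\ell)$ and $\Omega=\omega\times S$. We write $x=(x_1,\bar x)$, $\bar\nabla=(\partial_2,\partial_3)$ and $\nabla_h=(\partial_1,\frac1h\bar\nabla)$. A prime denotes $\partial_1$.
\item For a function $y$ on $\Omega$ we set $\av y(x_1)=\fint_Sy(x_1,\cdot)$ and $y^\circ=y-\av y$.
\item $|\cdot|$ is the Frobenius norm, and $\mathcal P_n(L)=\{A\in\R^{n\times n}:\det A>0,\ |A|\le L,\ |A^{-1}|\le L\}$.
\item $\Max$ is the Hardy--Littlewood maximal operator. Its arguments are extended by zero.
\item The parameter $h$ runs through a sequence tending to $0$.
\end{itemize}

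\section{General framework and statement of main results}\label{S:main}

\subsection{The three-dimensional model}

We use the material class of \cite{N12,BNS}.

\begin{definition}[Material class]
Let $0<\alpha\le\beta$ and $\rho>0$, and let $r:[0,\infty)\to[0,\infty]$ be monotone with $r(0+)=0$. A Borel function $W:\R^{3\times3}\to[0,\infty]$ belongs to $\mathcal W=\mathcal W(\alpha,\beta,\rho,r)$ if
\begin{itemize}
\item $W(RF)=W(F)$ for all $R\in\SO3$ and all $F$;
\item $W(F)\ge\alpha\dist^2(F,\SO3)$ for all $F$, and $W(F)\le\beta\dist^2(F,\SO3)$ whenever $\dist^2(F,\SO3)\le\rho$;
\item $|W(\Id+G)-Q(G)|\le|G|^2r(|G|)$ for some quadratic form $Q$ and all $G$.
\end{itemize}
\end{definition}
Then $\alpha|\sym G|^2\le Q(G)\le\beta|\sym G|^2$, see \cite[Lemma~2.7]{N12}.

\begin{assumption}[Material and prestrain]\label{A:basic}
$W_h$ is a Borel function on $\Omega\times\R^{3\times3}$ with $W_h(x,\cdot)\in\mathcal W$ for a.e.\ $x$, and $A_h:\Omega\to\mathcal P_3(L)$ is measurable. The parameters $\alpha,\beta,\rho,r,L$ do not depend on $h$.
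\end{assumption}

We define $\I^h$ on $H^1(\Omega;\R^3)$ by \eqref{energy}. If $\inf\I^h\to\infty$, the $\Gamma$-limit is $+\infty$. Otherwise, along a subsequence, there are deformations $v_h$ with
\[
\sup_h\I^h(v_h)<\infty .
\]
We fix any such \emph{reference sequence}. Passing to a subsequence, $v_h-\fint_\Omega v_h\wto v$ in $H^1(\Omega)$, where $v$ depends only on $x_1$ and $|v'|\le L$.

\begin{assumption}\label{A:alt}
At least one of the following holds, with $c\ge1$ and $p$ independent of $h$ and $x$.
\begin{enumerate}
\item[(G)] \emph{Standard growth, any prestrain.} For some $p\ge2$ we have $W_h(x,F)\ge\frac1c|F|^p-c$ and
\[
|W_h(x,F)-W_h(x,\tilde F)|\le c(1+|F|+|\tilde F|)^{p-1}|F-\tilde F| .
\]
\item[(U)] \emph{Any material, uniformly small reference strain.} $\|\dist(\nabla_hv_hA_h^{-1},\SO3)\|_{L^\infty}\to0$.
\item[(P)] \emph{Physical growth, locally bi-Lipschitz reference.} For some $p>3$ we have $W_h(x,F)\ge\frac1c|F|^p-c$ and
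\[
W_h(x,(\Id+X)F)\le W_h(x,F)+c|X|\big(1+W_h(x,F)\big)\qquad\text{for }|X|\le\tfrac1c .
\]
Moreover, as a map on $\omega\times hS$, the reference satisfies $\frac1c|x-\tilde x|\le|v_h(x)-v_h(\tilde x)|\le c|x-\tilde x|$ for $|x-\tilde x|\le h/c$.
\end{enumerate}
\end{assumption}
The displayed inequality in (P) is an integrated form of Ball's condition $|DW(F)F^t|\le c(1+W(F))$, see \cite{Ball}. It allows $W(F)\to\infty$ as $\det F\downarrow0$.

\subsection{Limiting model and $\Gamma$-convergence}

The limiting configurations are
\[
\mathcal A=\Big\{(u,R,a)\in W^{1,\infty}(\omega;\R^3)\times H^1(\omega;\SO3)\times L^2(\omega):\ u'=Rv',\ \textstyle\int_\omega u=0\Big\}.
\]
The \emph{strain} of $(u,R,a)$ is $k=(\kappa,a)\in L^2(\omega;\R^4)$, where $R^tR'b=\kappa\times b$ for all $b\in\R^3$. A configuration is determined by $k$ and $R(0)$.

\begin{definition}[Convergence]\label{D:conv}
We write $u_h\to(u,R,a)$ if
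\begin{gather*}
u_h-\fint_\Omega u_h\to u\quad\text{and}\quad\nabla_hu_h-R\nabla_hv_h\to0\qquad\text{in }L^2(\Omega),\\
s_h(u_h):=\frac{|\av{u_h}'|^2-|\av{v_h}'|^2}{2h}\to a\qquad\text{in }H^{-1}(\omega).
\end{gather*}
\end{definition}

\begin{theorem}[$\Gamma$-convergence]\label{T:main}
Suppose Assumptions~\ref{A:basic} and \ref{A:alt} hold. Then there are a subsequence along which $m=\lim_{h\to0}(\inf\I^h)$ exists, a field $k_\eff=(\kappa_\eff,a_\eff)\in L^2(\omega;\R^4)$, and a symmetric, positive semidefinite $\CC\in L^\infty(\omega;\R^{4\times4})$ such that the functional
\begin{equation}\label{limit}
\begin{gathered}
\I(u,R,a)=m+\int_\omega Q_{\hom}\big(x_1,k-k_\eff\big)\,dx_1,\\
Q_{\hom}(x_1,k)=\sup_{M\in\R^4}\big\{2M\cdot k-M\cdot\CC(x_1)M\big\},
\end{gathered}
\end{equation}
has the following properties.
\begin{enumerate}[(a)]
\item (Compactness). If $\sup_h\I^h(u_h)<\infty$, a subsequence of $(u_h)$ converges to an element of $\mathcal A$.
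\item (Lower bound). If $u_h\to(u,R,a)\in\mathcal A$, then $\liminf_h\I^h(u_h)\ge\I(u,R,a)$.
\item (Recovery sequence). If $\I(u,R,a)<\infty$, there are $u_h\to(u,R,a)$ with $\I^h(u_h)\to\I(u,R,a)$.
\item (Bounds). With $C=C(\alpha,\beta,L,S)$ we have $\CC\le C$, and the upper left $3\times3$ block $\CC_b$ satisfies $\CC_b\ge1/C$. If $|\av{v_h}'|$ is uniformly bounded away from zero, then $\CC$ is uniformly positive definite.
\end{enumerate}
\end{theorem}
\proofref{S:pmain}

\begin{remark}[Pure bending and torsion]
Minimizing over $a$ gives the nondegenerate Kirchhoff energy
\begin{equation}\label{reduced}
m+\int_\omega(\kappa-\kappa_\eff)\cdot\CC_b^{-1}(\kappa-\kappa_\eff)\,dx_1 .
\end{equation}
The minimum is attained at $k-k_\eff=\CC\big(\CC_b^{-1}(\kappa-\kappa_\eff),0\big)$.
\end{remark}

\begin{remark}[Earlier results]
In the setting of \cite{BNS}, condition (U) holds with $v_h=(x_1,h\bar x)$. For sequences of bounded energy we then have $\nabla_hu_h=R_h(x_1)(\Id+hX_h)$ with $X_h$ bounded in $L^2$, see Proposition~\ref{P:comp}. Both $s_h(u_h)$ and the stretch used in \cite{BNS} equal $\av{X_h}_{11}$ up to $O(h)$ in $L^1$. So the notions of convergence agree, and \eqref{limit} is the functional of \cite{BNS}, with the opposite sign convention for $k_\eff$. For $A_h=\Id$ we recover the result of \cite{MV}.
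\end{remark}

\begin{remark}[Scope]
Some bound on the prestrain is needed. For $W_h=\dist^2(\cdot,\SO3)$ and $A_h=\diag(1,\delta_h,\delta_h)$ with $\delta_h\to0$, the bending stiffness is $O(\delta_h^2)$ and compactness fails. Assumption~\ref{A:alt} cannot be omitted, by Proposition~\ref{P:counter}. We do not know whether the bi-Lipschitz condition in (P) can be removed. We do not study $\I^h-\inf\I^h$ when $\inf\I^h\to\infty$.
\end{remark}

\subsection{Homogenization and averaging formulas}\label{S:formulas}

Let $Q_h(x,\cdot)$ be the quadratic form of $W_h(x,\cdot)$. Set $\mathcal Q_h(F)=\int_\Omega Q_h(x,F(x))\,dx$, and let $(\cdot,\cdot)_h$ be the associated symmetric bilinear form. Let $P_h(x)$ be a measurable choice of a rotation nearest to $\nabla_hv_hA_h^{-1}$, and define
\[
B_h=\frac{P_h^t\nabla_hv_hA_h^{-1}-\Id}h,\qquad z_h=\Pi\big(h^{-1}v_h^\circ\big),\qquad\tau_h=\Pi\big(\av{v_h}'\big).
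\]
Here $\Pi$ is the nearest-point projection onto the ball $\{|b|\le2c_SL\}$, with $c_S$ fixed after \eqref{riesz}. It has no effect if $|\nabla_hv_h|\le2L$. The sequence $B_h$ is bounded in $L^2$.

For $\xi=(\kappa,w)\in\mathbf X:=L^2(\omega;\R^3)\times\big(H^1(\Omega;\R^3)/\R^3\big)$ set
\begin{gather*}
D_h\xi=(\kappa,\nabla_hw),\qquad\|\xi\|_h=\|D_h\xi\|_{L^2(\Omega)},\\
G_h\xi=P_h^t\big(\nabla_hw+(\kappa\times z_h)\otimes e_1\big)A_h^{-1},\qquad k_h(\xi)=\big(\kappa,\tau_h\cdot\av w'\big).
\end{gather*}

\begin{definition}[Correctors]
For $\eta>0$ and $M\in L^2(\omega;\R^4)$, the corrector $\chi=\chi_h^\eta[M]\in\mathbf X$ is the unique solution of
\begin{equation}\label{corr}
\bb_h^\eta(\chi,\xi):=(G_h\chi,G_h\xi)_h+\eta\int_\Omega D_h\chi\cdot D_h\xi=\int_\omega M\cdot k_h(\xi)\qquad\text{for all }\xi\in\mathbf X .
\end{equation}
\end{definition}
The load $M$ consists of a moment and an axial force, and $\CC$ is the effective compliance.

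\begin{proposition}\label{P:formulas}
The subsequence in Theorem~\ref{T:main} can be chosen such that, with $\eta$ running through $1,\frac12,\frac13,\dots$, for all $M\in L^2(\omega;\R^4)$,
\begin{align}
\int_\omega M\cdot\CC M&=\lim_{\eta\to0}\lim_{h\to0}\int_\omega M\cdot k_h(\chi_h^\eta[M]),\label{f:C}\\
\int_\omega M\cdot k_\eff&=-\lim_{\eta\to0}\lim_{h\to0}\big(B_h,G_h\chi_h^\eta[M]\big)_h .\label{f:k}
\end{align}
Under {\rm(U)} we also have
\begin{equation}\label{f:m}
m=\lim_{\eta\to0}\lim_{h\to0}\min_{\xi\in\mathbf X}\big\{\mathcal Q_h(B_h+G_h\xi)+\eta\|\xi\|_h^2\big\}.
\end{equation}
\end{proposition}
\proofref{S:pmain}

\subsection{Geometric rigidity for measurable prestrain}

Let $U\subset\R^n$ be open, $A:U\to\mathcal P_n(L)$ measurable, and $u,v\in W^{1,1}(U;\R^n)$. Let $P_u$ and $P_v$ be measurable choices of rotations nearest to $\nabla uA^{-1}$ and $\nabla vA^{-1}$. Set
\begin{equation}\label{ef}
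e=\dist(\nabla uA^{-1},\SO n)+\dist(\nabla vA^{-1},\SO n),\qquad f=P_uP_v^t .
\end{equation}

\begin{theorem}[Rigidity for pairs]\label{T:rig}
Let $n\ge2$, $1<p<\infty$, and let $U$ be a bounded, connected Lipschitz domain. There is $C=C(U,p,L)$ such that for every measurable $A:U\to\mathcal P_n(L)$ and all $u,v\in W^{1,p}(U;\R^n)$ there is $R\in\SO n$ with
\[
\|\nabla u-R\nabla v\|_{L^p(U)}+\|f-R\|_{L^p(U)}\le C\|e\|_{L^p(U)} .
\]
\end{theorem}
\proofref{S:prig}

\medskip
For $A=\Id$ and $v(x)=x$ this is the estimate of \cite{FJM}; see \cite[Section~2.4]{CS} for $p\ne2$. We use that case in the proof. In general $u$ and $v$ need not be locally injective, even if $e=0$.

\section{Evaluation of the formulas for periodic prestrain}\label{S:per}

We consider a microstructure of period $Th$, with $T>0$ fixed. This corresponds to $\gamma=1/T$ in \cite{BNS}. Let $W(y,\cdot)\in\mathcal W$, $A(y)\in\mathcal P_3(L)$ and a bounded symmetric matrix field $B(y)$ be Borel on $\Sigma=\R\times S$ and $T$-periodic in $y_1$. Set
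\[
W_h(x,\cdot)=W(y,\cdot),\qquad A_h^{-1}(x)=A^{-1}(y)\big(\Id+hB(y)\big),\qquad y=(x_1/h,\bar x).
\]
We call $\varphi\in H^1_{\rm loc}$ a \emph{natural state} if $\nabla\varphi A^{-1}\in\SO3$ a.e.

\begin{lemma}[Dichotomy]\label{L:dich}
If there is no natural state on $\Sigma$, then $\liminf_hh^2\inf\I^h>0$. Otherwise the natural state is unique up to a rigid motion, and there are $\Theta\in\SO3$ and $b\in\R^3$ with
\[
\varphi(y+Te_1)=\Theta\varphi(y)+b .
\]
\end{lemma}
\proofref{S:pper}

\medskip
In the second case $v_h(x)=h\varphi(y)$ is a reference sequence satisfying (U). Define $D$, $G$, $k$ on $\Sigma$ as in Section~\ref{S:formulas}, with $h=1$, $P=\nabla\varphi A^{-1}$, $z=\varphi^\circ$ and $\tau=\av\varphi'$. Let $\mathbb L(y)$ be the symmetric tensor of $Q(y,\cdot)$, and put
\begin{gather*}
\bb^\eta_J(\chi,\xi)=\int_{J\times S}\mathbb LG\chi\cdot G\xi+\eta D\chi\cdot D\xi,\qquad
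\hat k(\xi)=\Big(k(\xi),-\int_S\mathbb LB\cdot G\xi\Big),\\
\sigma(\kappa,w)=(\Theta\kappa,\Theta w)(\cdot-Te_1),\qquad\hat\Theta=\diag(\Theta,1,1)\in\SO5 .
\end{gather*}
Let $\mathbf X_\Theta$ be the space of linear maps $\Xi$ from $\R^5$ to pairs $(\kappa,w)$, with $w$ taken modulo constants, such that $D\Xi[M]$ is square integrable on bounded sets and $\sigma\Xi[M]=\Xi[\hat\Theta M]$. It is a Hilbert space with squared norm $\sum_i\|D\Xi[e_i]\|^2_{L^2((0,T)\times S)}$. By Lax--Milgram there is a unique $\chi^\eta\in\mathbf X_\Theta$ with
\begin{equation}\label{cell}
\sum_{i=1}^5\bb^\eta_{(0,T)}\big(\chi^\eta[e_i],\Xi[e_i]\big)=\sum_{i=1}^5\int_0^Te_i\cdot\hat k(\Xi[e_i])\qquad\text{for all }\Xi\in\mathbf X_\Theta .
\end{equation}
Define $5\times5$ matrices by
\[
\CC_0^\eta M=\fint_0^T\hat k(\chi^\eta[M]),\qquad
\hat\CC^\eta=\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\hat\Theta^j\CC_0^\eta\hat\Theta^{-j}.
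\]

\begin{proposition}[Cell formulas]\label{P:per}
Suppose a natural state exists. Then $\hat\CC=\lim_{\eta\to0}\hat\CC^\eta$ exists, and Theorem~\ref{T:main} holds without passing to a subsequence, with
\[
\CC=(\hat\CC_{ij})_{i,j\le4},\qquad k_\eff=(\hat\CC_{i5})_{i\le4},\qquad m=\ell\Big(\fint_0^T\!\!\int_SQ(y,B)-\hat\CC_{55}\Big).
\]
The vector $v'$ is the orthogonal projection of $b/T$ onto $\ker(\Theta-\Id)$. If $\Theta^2\neq\Id$ and $\nu$ is a unit vector along the axis of $\Theta$, then \eqref{reduced} takes the form
\begin{equation}\label{iso}
m+\int_\omega c_1|\kappa\times\nu|^2+c_2(\kappa\cdot\nu-\kappa_*)^2\,dx_1\qquad\text{with }c_1,c_2>0,\ \kappa_*\in\R .
\end{equation}
\end{proposition}
\proofref{S:pper}

\section{Examples}\label{S:ex}

\subsection{Example 1: Pretwist removes spontaneous bending}
Let $W$ and $B$ be independent of $y_1$, and let $A(y)=\Id+\vartheta(e_1\times y)\otimes e_1$. A natural state is obtained by rotating the section at $y_1$ about $e_1$ through the angle $\vartheta y_1$. Every $T$ is a period. So for $\vartheta\ne0$ the limit is \eqref{iso} with $\nu=v'=e_1$, whatever the cross-section, the material and $B$. For $\vartheta=0$, in contrast, an isotropic bilayer with $B=\operatorname{sgn}(y_3)\Id$ bends \cite[Section~4.2]{BNS}. Within one-dimensional rod theory, the isotropy caused by high twist was observed by Kehrbaum and Maddocks \cite{KM}.

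\subsection{Example 2: Dilute inclusions with large misfit}
Let $A_h=\Id$ outside an arbitrary set of measure $O(h^2)$, with arbitrary values in $\mathcal P_3(L)$ on that set. Consider
\[
W(F)=\dist^2(F,\SO3)+\dist^4(F,\SO3)+(\log\det F)^2,
\]
with $W=\infty$ for $\det F\le0$. Then $v_h=(x_1,h\bar x)$ satisfies (P). Thus the limit is quadratic, although the strain in the inclusions may be of order one.

\subsection{Example 3: A locking layer}
Let $S=(-1,1)^2$. Set $W(F)=\dist^2(F,\SO3)$ if the operator norm of $F$ is at most $2$, and $W(F)=\infty$ otherwise. This law is homogeneous, isotropic, lower semicontinuous and of class $\mathcal W$. Let $A_h=\diag(\frac12,1,1)$ on $\{|x_3-\frac12|<h^3\}$ and $A_h=\Id$ elsewhere. Then $v_h=(x_1,h\bar x)$ satisfies $\I^h(v_h)\to0$.

\begin{proposition}\label{P:counter}
In this example a configuration with constant strain $(te_2,0)$ is a limit of a sequence of bounded energy if and only if $t\le0$. Consequently, no subsequence has a $\Gamma$-limit of the form \eqref{limit}.
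\end{proposition}
\proofref{S:pcounter}

\section{Proofs}\label{S:proofs}

\subsection{Main result -- Proof of Theorem~\ref{T:main} and Proposition~\ref{P:formulas}}\label{S:pmain}

We first parametrize deformations relative to $v_h$. Let $R\in W^{1,\infty}(\omega;\SO3)$ with $R^tR'=\kappa\times(\cdot)$. For $y\in H^1(\Omega;\R^3)$ set
\[
\T_Ry=\int_0^{x_1}R\av y'+Ry^\circ,\qquad\text{so that}\qquad R^t\nabla_h\T_Ry=\nabla_hy+(\kappa\times y^\circ)\otimes e_1 .
\]
We have $\T_O\T_R=\T_{OR}$, and $\T_{\Id}y-y$ is constant.

Given $\xi=(\kappa,w)\in\mathbf X$ with $\kappa\in L^\infty$, let $R$ be the associated rotation field with $R(0)=\Id$. Define $U_h(\xi)$, $H$ and $\zeta$ by
\[
U_h(\xi)=\T_R(v_h+hw),\qquad P_h^tR^t\nabla_hU_h(\xi)A_h^{-1}=\Id+hH,\qquad\zeta=h^{-1}v_h^\circ-z_h+w^\circ .
\]
Then
\begin{equation}\label{H}
\I^h(U_h(\xi))=\frac1{h^2}\int_\Omega W_h(x,\Id+hH),\qquad H=B_h+G_h\xi+P_h^t\big((\kappa\times\zeta)\otimes e_1\big)A_h^{-1}.
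\end{equation}
On the Lipschitz domain $S$ we have the potential estimate
\begin{equation}\label{riesz}
\Big|g(\bar x)-\fint_Sg\Big|\le C_S\int_S\frac{|\bar\nabla g(\bar y)|}{|\bar x-\bar y|}\,d\bar y .
\end{equation}
We set $c_S=1+C_S\sup_{\bar x}\int_S|\bar x-\bar y|^{-1}d\bar y$. Note that $|\nabla_hv_h|\le L+L|hB_h|$, and that $\bar\nabla w$ consists of the last two columns of $hP_h(H-B_h)A_h$. Hence, for $1\le s\le\infty$,
\begin{equation}\label{zeta}
\begin{gathered}
\|\av{v_h}'-\tau_h\|_{L^s}\le C\|hB_h\|_{L^s},\\
\|\zeta\|_{L^s}\le C\big(\|hB_h\|_{L^s}+\|\bar\nabla w\|_{L^s}\big),\qquad|\bar\nabla w|\le L|hH-hB_h| .
\end{gathered}
\end{equation}

We call a sequence $\xi_h=(\kappa_h,w_h)$
\begin{itemize}
\item \emph{bounded} if $\sup_h\|\xi_h\|_h<\infty$;
\item \emph{admissible} if it is bounded and $h\|\kappa_h\|_{L^\infty}\to0$;
\item \emph{tame} if it is bounded and $h\|D_h\xi_h\|_{L^\infty}\to0$.
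\end{itemize}
For admissible sequences, \eqref{H} and \eqref{zeta} give
\begin{equation}\label{lin}
\|\zeta_h\|_{L^2}\le Ch,\qquad\|H_h-B_h-G_h\xi_h\|_{L^2}\to0 .
\end{equation}

\begin{proposition}[Representation]\label{P:comp}
Suppose Assumption~\ref{A:basic} holds.
\begin{enumerate}[(a)]
\item If $\xi_h$ is admissible and $k_h(\xi_h)\wto k$ in $L^2$, then $U_h(\xi_h)$ converges to the configuration with strain $k$ and $R(0)=\Id$.
\item If $u_h$ has bounded energy, there is an admissible $\xi_h$ such that $u_h$ equals $U_h(\xi_h)$ up to a rigid motion, and
\[
\limsup_h\|\xi_h\|_h^2\le C(\alpha,L,S)\limsup_h\big(\I^h(u_h)+\I^h(v_h)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 Proof of (a).
The fields $R_h$ are bounded in $H^1$. Passing to the limit in their differential equation shows that $R_h\to R$ uniformly. Since $H_h$ and $B_h$ are bounded in $L^2$, we have $\|\nabla_hU_h(\xi_h)-R_h\nabla_hv_h\|_{L^2}\le Ch$. Together with Rellich's theorem this gives the first two convergences in Definition~\ref{D:conv}, with $u'=Rv'$. Moreover,
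\[
s_h(U_h(\xi_h))=\av{v_h}'\cdot\av{w_h}'+\tfrac h2|\av{w_h}'|^2 .
\]
By \eqref{zeta} this differs from $\tau_h\cdot\av{w_h}'$ by $O(h)$ in $L^1$. The third convergence follows, because $L^1(\omega)$ embeds continuously and $L^2(\omega)$ compactly into $H^{-1}(\omega)$.

\step2 Proof of (b).
Define $e$ and $f$ by \eqref{ef} from $\nabla_hu_h$, $\nabla_hv_h$ and $A_h$. Let $N=\lfloor\ell/h\rfloor$ and $t_i=i\ell/N$. For $1\le i<N$ put $\Omega_i=(t_{i-1},t_{i+1})\times S$. After rescaling, Theorem~\ref{T:rig} on $(0,2)\times S$ applies with the prestrain $A_h\diag(\frac\ell{Nh},1,1)\in\mathcal P_3(2L)$. It gives rotations $R_i$ with
\[
\int_{\Omega_i}|f-R_i|^2\le C\int_{\Omega_i}e^2,\qquad\text{hence}\qquad h|R_i-R_{i+1}|^2\le C\int_{\Omega_i\cup\Omega_{i+1}}e^2 .
\]
Let $R_h$ run from $R_i$ to $R_{i+1}$ on $[t_i,t_{i+1}]$ along a shortest geodesic at constant speed, and extend it constantly to the two end intervals. Summation gives
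\[
\|f-R_h\|_{L^2}^2+h^2\|R_h'\|_{L^2}^2+h^3\|R_h'\|_{L^\infty}^2\le C\int_\Omega e^2\le Ch^2\big(\I^h(u_h)+\I^h(v_h)\big).
\]
The same bound holds for $\|R_h^t\nabla_hu_h-\nabla_hv_h\|_{L^2}^2$, because $|R_h^t\nabla_hu_h-\nabla_hv_h|\le L(|f-R_h|+e)$.

Rotating $u_h$, we may assume $R_h(0)=\Id$. Let $\kappa_h$ be associated with $R_h$, and set $hw_h=\T_{R_h^t}u_h-v_h$. Then $u_h-U_h(\xi_h)$ is constant and $H_h$ is bounded in $L^2$. By \eqref{zeta}, $\|\zeta_h\|_{L^2}\le Ch$. Finally, \eqref{H} gives
\[
\|\nabla_hw_h\|_{L^2}\le h^{-1}\|R_h^t\nabla_hu_h-\nabla_hv_h\|_{L^2}+C\|\kappa_h\|_{L^2}+\|\kappa_h\|_{L^\infty}\|\zeta_h\|_{L^2},
\]
and the last term is $O(h^{1/2})$.
\end{proof}

Limits in Definition~\ref{D:conv} are unique, since $\nabla_hv_h-P_hA_h\to0$ in $L^2$ and $|A_h^{-1}|\le L$. We say that $u_h$ has \emph{limit strain} $k$ if, after multiplication by suitable constant rotations, it converges to a configuration with strain $k$. For such a sequence of bounded energy, the $\xi_h$ of Proposition~\ref{P:comp}(b) satisfy $k_h(\xi_h)\wto k$.

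The next lemma is a variant of the usual decomposition lemma, cf.\ \cite{FMP,MV}.

\begin{lemma}[Truncation]\label{L:trunc}
Let $\xi_h$ be bounded, and let $b_h\ge1$ satisfy $hb_h\to0$. There are numbers $\lambda_h\ge b_h$ with $h\lambda_h\to0$, sets $Z_h\subset\Omega$ and a tame sequence $\xi_h^*$ such that
\[
D_h\xi_h^*=D_h\xi_h\text{ a.e.\ outside }Z_h,\qquad|D_h\xi_h^*|\le C\lambda_h,\qquad\lambda_h^2|Z_h|\to0 .
\]
In particular, $k_h(\xi_h^*-\xi_h)\wto0$ in $L^2$.
\end{lemma}

\begin{proof}
We drop the index $h$. Set $\psi(y)=h^{-1}w^\circ(hy_1,\bar y)$ on $(0,\ell/h)\times S$. Poincar\'e's inequality on $S$ gives $h\|\psi\|_{H^1}^2\le C$. Extend $\psi$ to $\R^3$ with the same bound, by reflection and cut-off in $y_1$ and by an extension operator for $S$. Then
\[
g(x)=|\kappa(x_1)|+|\av w'(x_1)|+(\Max|\nabla\psi|)(x_1/h,\bar x)
\]
is bounded in $L^2(\Omega)$. Since $\int_0^\infty\lambda|\{g>\lambda\}|\,d\lambda\le C$, there is $\lambda\in[b,\sqrt{b/h}]$ with
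\[
\lambda^2|\{g>\lambda\}|\le C/|\log(hb)| .
\]
Let $Z=\{g>\lambda\}$. Let $\psi^*$ be a $C\lambda$-Lipschitz function equal to $\psi$ a.e.\ on $\{\Max|\nabla\psi|\le\lambda\}$, and put
\[
\kappa^*=\kappa1_{\{|\kappa|\le\lambda\}},\qquad w^*=\int_0^{x_1}\av w'1_{\{|\av w'|\le\lambda\}}+h\psi^*(x_1/h,\bar x).
\]
This pair has the stated properties. The last claim holds because $D_h(\xi^*-\xi)$ is bounded in $L^2$ and tends to $0$ in $L^1$.
\end{proof}

Assumption~\ref{A:alt} enters the proof of Theorem~\ref{T:main} only through the following lemma.

\begin{lemma}[Perturbation]\label{L:pert}
Let $u_h$ have bounded energy and limit strain $k$. There is a bounded sequence $\xi_h$ with $k_h(\xi_h)\wto k$ and the following property. For every tame $\chi_h$ with $k_h(\chi_h)\wto\check k$ there is a sequence $\tilde u_h$ with limit strain $k+\check k$ and
\begin{equation}\label{pert}
\I^h(\tilde u_h)\le\I^h(u_h)+2(B_h+G_h\xi_h,G_h\chi_h)_h+\mathcal Q_h(G_h\chi_h)+o(1).
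\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{P:comp} we may assume that $u_h=U_h(\xi_h)$ with $\xi_h=(\kappa,w)$ admissible. Let $R,H,\zeta$ be the associated fields, and write $\chi_h=(\check\kappa,\check w)$.

\step1 Case (U).
If $\xi_h^*$ is any tame sequence, then its field $hH^*$ tends to $0$ uniformly, by \eqref{H} and \eqref{zeta}. Taylor expansion and \eqref{lin} give
\begin{equation}\label{U1}
\I^h(U_h(\xi_h^*))=\mathcal Q_h(B_h+G_h\xi_h^*)+o(1).
\end{equation}
Apply Lemma~\ref{L:trunc} to $\xi_h$ with $b_h=1+\|B_h\|_{L^\infty}$. Add to $Z_h$ the set $\{|\zeta|>1\}$, which has measure $O(h^2)$. On $Z_h$ we have $|B_h+G_h\xi_h^*|\le C\lambda_h$. Outside $Z_h$ we have $hH\to0$ uniformly. Therefore
\begin{equation}\label{U2}
\mathcal Q_h(B_h+G_h\xi_h^*)=\int_{\Omega\setminus Z_h}Q_h(x,H)+o(1)\le\I^h(u_h)+o(1).
\end{equation}
The lemma follows with $\xi_h^*$ in place of $\xi_h$ and $\tilde u_h=U_h(\xi_h^*+\chi_h)$.

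\step2 Case (G).
Let $\hat u_h=U_h(\xi_h+\chi_h)$, with associated fields $\hat R$ and $\hat H$. It has limit strain $k+\check k$. By \eqref{H},
\[
\hat H-H=P_h^t\Big(\nabla_h\check w+\big(\check\kappa\times(z_h+\zeta)+(\kappa+\check\kappa)\times\check w^\circ\big)\otimes e_1\Big)A_h^{-1}.
\]
Since $\chi_h$ is tame, $h|\hat H-H|\le\e_h(1+|\zeta|)$ with numbers $\e_h\to0$. The lower bounds on $W_h$ imply $|X|^p\le C(|X|^2+W_h(x,\Id+X))$. With \eqref{zeta} we obtain
\begin{equation}\label{Lp}
\int_\Omega|hB_h|^s+|hH|^s+|\zeta|^s\le Ch^2\qquad\text{for }s\in\{2,p\}.
\end{equation}
Fix $t\in(0,1)$. Set $Z=\{|hH|+|\zeta|>t\}$ and $\varrho=1+|hH|+|\zeta|$. Then $\int_Z\varrho^p\le C_th^2$. Outside $Z$ we have $|hH|,|h\hat H|\le2t$ for small $h$, so that
\begin{equation}\label{good}
\frac1{h^2}\int_{\Omega\setminus Z}\big(W_h(x,\Id+h\hat H)-W_h(x,\Id+hH)\big)\le\int_{\Omega\setminus Z}\big(Q_h(x,\hat H)-Q_h(x,H)\big)+Cr(2t).
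\end{equation}
On $Z$ we use
\[
h^2|Q_h(x,\hat H)-Q_h(x,H)|\le C\e_h\varrho^2,\qquad|W_h(x,\Id+h\hat H)-W_h(x,\Id+hH)|\le C\e_h\varrho^p .
\]
Altogether,
\[
\I^h(\hat u_h)-\I^h(u_h)\le\mathcal Q_h(\hat H)-\mathcal Q_h(H)+Cr(2t)+C_t\e_h .
\]
Let $h\to0$ and then $t\to0$. By \eqref{lin} we obtain \eqref{pert} with $\tilde u_h=\hat u_h$.

\step3 Case (P).
Everything in Step~2 remains valid except the estimate for $W_h$ on $Z$. We modify $\hat u_h$ on a small set so that the perturbation becomes multiplicative. We regard all maps as continuous maps on $\Omega_h=\omega\times hS$, and write $u=u_h=\T_Ry$ with $y=v_h+hw$.

By \eqref{H}, \eqref{Lp} and admissibility, $\int_{\Omega_h}|\nabla(hw)|^p\le Ch^4$. For $\delta>0$ let
\[
E=\{x\in\Omega_h:\Max(|\nabla(hw)|^p)(x)\le\delta^p\}.
\]
Then $|\Omega_h\setminus E|\le C_\delta h^4$, so every point of $\Omega_h$ lies within distance $C_\delta h^{4/3}$ of $E$. By Morrey's inequality, $y$ and $u$ oscillate by $O(h)$ on sets of diameter $O(h)$. Moreover, $|hw(x)-hw(\tilde x)|\le C\delta|x-\tilde x|$ if $\tilde x\in E$ and $|x-\tilde x|\le h$. We have
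\begin{equation}\label{diff}
u(\tilde x)-u(x)=R(x_1)\big(y(\tilde x)-y(x)\big)+\int_{x_1}^{\tilde x_1}R'(s)\big(y(\tilde x)-\av y(s)\big)\,ds ,
\end{equation}
and $h\|R'\|_{L^\infty}\to0$. Hence we can fix $\delta$ such that, for small $h$,
\[
\tfrac1{2c}|x-\tilde x|\le|u(x)-u(\tilde x)|\le2c|x-\tilde x|\qquad\text{if }x\in\Omega_h,\ \tilde x\in E,\ |x-\tilde x|\le h/c .
\]
Define $\Phi:\Omega_h\to\R^3$ by
\[
\Phi_i(x)=\inf\big\{\tilde x_i+4c|u(x)-u(\tilde x)|:\ \tilde x\in E,\ |x-\tilde x|\le h/c\big\}.
\]
The expression being minimized lies between $x_i+|x-\tilde x|$ and $x_i+(1+8c^2)|x-\tilde x|$. Thus $\Phi(x)=x$ on $E$, and $|\Phi(x)-x|=o(h)$ uniformly. Only points $\tilde x$ at distance $o(h)$ from $x$ matter in the infimum. It follows that
\begin{equation}\label{Phi}
|\Phi_i(x)-\Phi_i(\tilde x)|\le4c|u(x)-u(\tilde x)|\qquad\text{for all }x,\tilde x\in\Omega_h\text{ with }|x-\tilde x|\le\tfrac h{2c}.
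\end{equation}

Let $O=\hat RR^t$ and $\psi=h\T_{\hat R}\check w$. Then $h\|O'\|_{L^\infty}\to0$, and the Lipschitz constant of $\psi$ tends to $0$. We can write
\[
\hat u_h=\T_Ou+\psi=Ou+d+\psi,\qquad\text{where }d=d(x_1),\quad d'=-O'\av u .
\]
Extend $O$ and $d$ constantly to $\R$, and $\psi$ to $\R^3$ with the same Lipschitz constant. Set
\[
\tilde u_h=O(\Phi_1)\,u+d(\Phi_1)+\psi(\Phi).
\]
Then $\tilde u_h=\hat u_h$ on $E$. Computing as in \eqref{diff} and using \eqref{Phi}, we find for nearby points
\[
\big|\tilde u_h(\tilde x)-\tilde u_h(x)-O(\Phi_1(x))\big(u(\tilde x)-u(x)\big)\big|\le o(1)\,|u(\tilde x)-u(x)| .
\]
Hence $\tilde u_h\in W^{1,p}$ and $\nabla\tilde u_h=O(\Phi_1)(\Id+X)\nabla u$ a.e., with $X\to0$ uniformly.

Return to $\Omega$, where the complement of $E$ has measure $O(h^2)$, and add this complement to $Z$. The bound $\int_Z\varrho^p\le C_th^2$ persists. Outside $Z$ the gradients of $\tilde u_h$ and $\hat u_h$ agree a.e., and we use \eqref{good}. On $Z$, frame indifference and (P) show that the energy density of $\tilde u_h$ exceeds that of $u_h$ by at most $o(1)(1+W_h(x,\Id+hH))$. The integral of this excess is $o(h^2)$. So \eqref{pert} follows as in Step~2.

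Finally, on the complement of $E$ both $\nabla_h\tilde u_h$ and $\nabla_h\hat u_h$ differ from $O\nabla_hu$ by at most $o(1)\varrho$. Hence $\|\nabla_h(\tilde u_h-\hat u_h)\|_{L^2}=o(h)$, and $\tilde u_h$ has the same limit as $\hat u_h$.
\end{proof}

\begin{lemma}[Properties of the correctors]\label{L:corr}
Fix $\eta>0$.
\begin{enumerate}[(a)]
\item For each $M$ there is a tame $\chi_h^*$ with $\|\chi_h^\eta[M]-\chi_h^*\|_h\to0$.
\item Along a subsequence, $k_h(\chi_h^\eta[M])\wto\CC^\eta M$ for all $M\in L^2(\omega;\R^4)$, where $\CC^\eta\in L^\infty(\omega;\R^{4\times4})$ is symmetric and positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bb=\bb_h^\eta$ and $\chi=\chi_h^\eta[M]$. By \eqref{corr}, $\|\chi\|_h\le C\eta^{-1}\|M\|_{L^2}$.

\step1 Proof of (a).
Let $\chi^*$ be given by Lemma~\ref{L:trunc} with $b_h=1$. Then $\bb(\chi^*,\chi^*)\le\bb(\chi,\chi)+o(1)$. Also $\bb(\chi,\chi^*)=\int M\cdot k_h(\chi^*)=\bb(\chi,\chi)+o(1)$. Hence $\bb(\chi-\chi^*,\chi-\chi^*)\to0$.

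\step2 Proof of (b).
The operators $M\mapsto k_h(\chi_h^\eta[M])$ on $L^2(\omega;\R^4)$ are symmetric, nonnegative and uniformly bounded. A subsequence converges in the weak operator topology to an operator $\CC^\eta$. For $\phi\in C^1(\bar\omega)$ and $\xi=(\kappa,w)$ define
\[
\phi\diamond\xi=\Big(\phi\kappa,\ \int_0^{x_1}\phi\av w'+\phi w^\circ\Big).
\]
Then $k_h(\phi\diamond\xi)=\phi k_h(\xi)$ and
\[
\|D_h(\phi\diamond\xi)-\phi D_h\xi\|_{L^2}=\|\phi'w^\circ\|_{L^2}\le C_\phi h\|\xi\|_h .
\]
Consequently
\begin{equation}\label{local}
\bb(\phi\diamond\chi,\xi)=\bb(\chi,\phi\diamond\xi)+O(h)\|\xi\|_h=\int_\omega\phi M\cdot k_h(\xi)+O(h)\|\xi\|_h .
\end{equation}
By coercivity, $\|\phi\diamond\chi-\chi_h^\eta[\phi M]\|_h=O(h)$. So $\CC^\eta$ commutes with multiplication by every such $\phi$. It is therefore the multiplication by a bounded matrix field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Proposition~\ref{P:formulas}]
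\step1 Compactness and choice of the subsequence.
Part (a) follows from Proposition~\ref{P:comp}. Choose $g_h$ with $\I^h(g_h)-\inf\I^h\to0$. Pass to a subsequence along which $\inf\I^h\to m$ and $g_h$ has a limit strain, which we call $k_\eff$. By a diagonal argument we may also assume, for all $\eta\in\{1,\frac12,\dots\}$, that Lemma~\ref{L:corr}(b) holds and that the inner limits in \eqref{f:k} and \eqref{f:m} exist. Let $\xi_h^0$ be the sequence that Lemma~\ref{L:pert} associates with $g_h$.

Fix $\eta$ and $M$, and let $\chi_h=\chi_h^\eta[M]$. By Lemma~\ref{L:corr}(a), Lemma~\ref{L:pert} applies to every multiple of $\chi_h$. By \eqref{corr},
\begin{equation}\label{id}
\mathcal Q_h(G_h\chi_h)+\eta\|\chi_h\|_h^2=\max_{\xi\in\mathbf X}\Big\{2\int_\omega M\cdot k_h(\xi)-\bb_h^\eta(\xi,\xi)\Big\}\to\int_\omega M\cdot\CC^\eta M .
\end{equation}

\step2 Perturbation of the almost minimizers.
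Apply \eqref{pert} to $g_h$ and $t\chi_h$. The left-hand side is at least $\inf\I^h$. Hence
\[
\liminf_h\,2t(B_h+G_h\xi_h^0,G_h\chi_h)_h\ge-Ct^2\qquad\text{for all }t\in\R .
\]
Letting $t\to0$ from both sides, we get
\begin{equation}\label{EL}
(B_h+G_h\xi_h^0,G_h\chi_h)_h\to0 .
\end{equation}
With $t=1$ we obtain a sequence $\tilde u_h$ with limit strain $k_\eff+\CC^\eta M$ and
\begin{equation}\label{upper}
\limsup_h\I^h(\tilde u_h)\le m+\int_\omega M\cdot\CC^\eta M .
\end{equation}

\step3 Bounds.
Apply Proposition~\ref{P:comp}(b) to the sequence in \eqref{upper} for the load $tM$. This gives
\[
\|k_\eff+t\CC^\eta M\|_{L^2}^2\le C(\alpha,L,S)\Big(\sup_h\I^h(v_h)+m+t^2\int_\omega M\cdot\CC^\eta M\Big).
\]
Letting $t\to\infty$ shows that $\CC^\eta\le C(\alpha,L,S)$. By \eqref{id}, $\CC^\eta$ increases as $\eta$ decreases. So it converges boundedly a.e.\ to a field $\CC$, and \eqref{f:C} holds.

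For $M=(M_b,0)$, test \eqref{id} with $\xi=(\e M_b,0)$ and small $\e=\e(\beta,L,S)$. This gives $\CC_b\ge1/C$. If $|\av{v_h}'|$ is bounded below, so is $|\tau_h|$. For general $M=(M_b,M_4)$ we then test with
\[
\xi=\e\Big(M_b,\int_0^{x_1}M_4\tau_h|\tau_h|^{-2}\Big),
\]
for which $k_h(\xi)=\e M$. This proves (d).

By \eqref{id} we now have $\limsup_h\eta\|\chi_h\|_h\le C\sqrt\eta\,\|M\|_{L^2}$. So for each bounded $\xi_h$ with $k_h(\xi_h)\wto k$, equation \eqref{corr} gives
\begin{equation}\label{pair}
\limsup_h\Big|(G_h\xi_h,G_h\chi_h)_h-\int_\omega M\cdot k\Big|\le C\sqrt\eta\,\|M\|_{L^2}\sup_h\|\xi_h\|_h .
\end{equation}
Together with \eqref{EL} this proves \eqref{f:k}.

\step4 Lower bound.
We may assume that $\I^h(u_h)$ has a finite limit. Let $k$ be the limit strain and let $\xi_h$ be given by Lemma~\ref{L:pert}. Apply \eqref{pert} to $u_h$ and $-\chi_h$. By \eqref{EL},
\[
\inf\I^h\le\I^h(u_h)-2\big(G_h(\xi_h-\xi_h^0),G_h\chi_h\big)_h+\mathcal Q_h(G_h\chi_h)+o(1).
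\]
The sequences $\xi_h$ and $\xi_h^0$ do not depend on $\eta$. Let $h\to0$ and then $\eta\to0$. By \eqref{id} and \eqref{pair},
\[
\lim_h\I^h(u_h)\ge m+\int_\omega\big(2M\cdot(k-k_\eff)-M\cdot\CC M\big).
\]
The supremum of the right-hand side over $M\in L^2$ is $\I(u,R,a)$.

\step5 Recovery sequence.
Suppose $\I(u,R,a)<\infty$. Then $k-k_\eff$ lies in the range of $\CC$ a.e. So $k-k_\eff=\CC M$ for a measurable $M$, and $Q_{\hom}(\cdot,k-k_\eff)=M\cdot\CC M$. Let $M_j=M1_{\{|M|\le j\}}$. Choose $\eta_j\to0$ such that
\[
k_j:=k_\eff+\CC^{\eta_j}M_j\to k\qquad\text{in }L^2 .
\]
Consider the configuration with strain $k_j$ and initial rotation $R(0)$. By \eqref{upper} and $\CC^{\eta_j}\le\CC$, it is the limit of a sequence whose energies have upper limit at most $\I(u,R,a)$. Its rotation field tends to $R$ uniformly as $j\to\infty$. A diagonal sequence, together with Step~4, proves (c).

\step6 Proof of \eqref{f:m}.
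Let $m_\eta$ be the inner limit. Applying \eqref{U2} to $g_h$ gives $m_\eta\le m+C\eta$. Conversely, for fixed $\eta$ the minimizers in \eqref{f:m} form a bounded sequence. Truncate them by Lemma~\ref{L:trunc} with $b_h=1+\|B_h\|_{L^\infty}$. This increases $\mathcal Q_h(B_h+G_h\xi)$ by at most $o(1)$. Now \eqref{U1} gives $m\le m_\eta$.
\end{proof}

\subsection{Rigidity -- Proof of Theorem~\ref{T:rig}}\label{S:prig}

This subsection is independent of the preceding one. For every $R\in\SO n$, the matrix $(\nabla u-R\nabla v)A^{-1}$ differs from $(f-R)P_v$ by at most $e$. Hence
\begin{equation}\label{equiv}
|\nabla u-R\nabla v|\le L(|f-R|+e),\qquad|f-R|\le L|\nabla u-R\nabla v|+e .
\end{equation}
It thus suffices to estimate either of the two terms in the theorem.

We use the following classical facts, see \cite[Chapters I--II]{Ri} and \cite{Va}. A Lipschitz map on a domain in $\R^n$ whose Jacobian is bounded below by a positive constant is nonconstant and quasiregular. By Reshetnyak's theorem it is discrete, open and sense-preserving. Its branch set, where it fails to be a local homeomorphism, is relatively closed and has measure zero. By the Chernavskii--V\"ais\"al\"a theorem this set has topological dimension at most $n-2$, and its complement in the domain is connected.

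In the next two lemmas $1<q<\infty$, and $u,v$ are Lipschitz with $|\nabla u|,|\nabla v|\le\Lambda$. Constants depend only on $n,q,L,\Lambda$.

\begin{lemma}[Degree one]\label{L:deg}
Let $u,v$ be defined on the closure of a ball $B$. Let $D$ be an open ball disjoint from $v(\partial B)$ on which $\deg(v,B,\cdot)=1$. Set $V=B\cap v^{-1}(D)$. Then $\|f-R\|_{L^q(V)}\le C\|e\|_{L^q(V)}$ for some $R\in\SO n$.
\end{lemma}

\begin{proof}
\step1 The map $v$ is injective outside a small set.
Let $\delta=\int_Ve^q$. Let $Z$ be the set of points of $V$ where $u$ or $v$ is not differentiable or where $e>\frac12$. Then $|Z|\le C\delta$. On $V\setminus Z$ we have
\begin{equation}\label{nondeg}
\det\nabla v\ge(2L)^{-n},\qquad\dist\big(\nabla u(\nabla v)^{-1},\SO n\big)\le Ce .
\end{equation}
By the degree formula \cite[Chapter~5]{FG},
\[
\sum_{x\in V,\ v(x)=y}\operatorname{sgn}\det\nabla v(x)=1\qquad\text{for a.e.\ }y\in D .
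\]
Choose a Borel set $D_b\subset D$ that contains $v(Z)$ and the exceptional null set, with $|D_b|\le C\delta$. Each point of $D\setminus D_b$ has exactly one preimage in $V$, since all its preimages count positively. Put $V_b=V\cap v^{-1}(D_b)\supset Z$. The area formula gives $\int_{V_b}\det\nabla v=|D_b|$. Hence
\[
(2L)^{-n}|V_b\setminus Z|\le|D_b|+\Lambda^n|Z|,\qquad\text{so}\qquad|V_b|\le C\delta .
\]

\step2 A substitute for $u\circ v^{-1}$.
Define $w\in L^1(D;\R^n)$ by
\[
w(y)=\sum_{x\in V,\ v(x)=y}u(x)\operatorname{sgn}\det\nabla v(x).
\]
For $\phi\in C_c^1(D)$, the function $\phi\circ v$ has compact support in $B$. The area formula and Piola's identity give
\[
\int_Dw\otimes\nabla\phi=\int_Vu\otimes(\nabla\phi)(v)\det\nabla v=-\int_V\phi(v)\,\nabla u\operatorname{adj}\nabla v .
\]
So $w\in BV(D)$, and $Dw$ is the image under $v$ of the measure $1_V\nabla u\operatorname{adj}\nabla v\,dx$. Splitting $V$ into $V\setminus V_b$ and $V_b$ gives $Dw=F\,dy+\mu$. Here $F\circ v=\nabla u(\nabla v)^{-1}$ on $V\setminus V_b$ and $F=0$ on $D_b$. The measure $\mu$ is concentrated on $D_b$. We have $|F|\le C$ and $|\mu|(D)\le C\delta$.

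\step3 Conclusion.
At Lebesgue points $y,\tilde y$ of $w$ we have the standard estimate
\[
|w(y)-w(\tilde y)|\le C|y-\tilde y|\big(\Max|Dw|(y)+\Max|Dw|(\tilde y)\big).
\]
So $w$ agrees a.e.\ on $\{\Max|\mu|\le1\}$ with a $C$-Lipschitz map $\tilde w$. The approximate gradient of $w$ is the density of the absolutely continuous part of $Dw$ \cite[Theorem~3.83]{AFP}. Hence $\nabla\tilde w=F$ a.e.\ outside $D_b\cup\{\Max|\mu|>1\}$, a set of measure at most $C\delta$. By \eqref{nondeg} and a change of variables,
\[
\int_D\dist^q(\nabla\tilde w,\SO n)\le C\delta .
\]
The Euclidean rigidity estimate on the ball $D$ gives $R\in\SO n$ with $\int_D|\nabla\tilde w-R|^q\le C\delta$. Therefore $\int_D|F-R|^q\le C\delta$. Changing variables back, $\int_{V\setminus V_b}|\nabla u-R\nabla v|^q\le C\delta$. Since $|V_b|\le C\delta$, the claim follows from \eqref{equiv}.
\end{proof}

\begin{lemma}[Rigidity on most of a cube]\label{L:most}
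Let $\theta=2^{-n-2}$. There is $C_*$ such that for every open cube $K$ and all $u,v,A$ on $K$ as above there is $R_K\in\SO n$ with
\[
\big|\{x\in K:|f-R_K|>a_K\}\big|\le\theta|K|,\qquad a_K:=C_*\Big(\fint_Ke^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
By scaling, let $K$ be the unit cube. Suppose the claim fails. Then there are $u_j,v_j,A_j$ such that, with $\delta_j=\|e_j\|_{L^q(K)}$,
\begin{equation}\label{contra}
|\{|f_j-R|>j\delta_j\}|>\theta\qquad\text{for all }R\in\SO n .
\end{equation}
Since $f_j$ takes values in $\SO n$, this forces $j\delta_j\le2\sqrt n$. So $\delta_j\to0$. After adding constants and passing to a subsequence, $v_j\to v$ uniformly and weakly$*$ in $W^{1,\infty}$. By \eqref{nondeg} and the weak continuity of the determinant, $\det\nabla v\ge(2L)^{-n}$ a.e. So the complement $K^\sharp$ of the branch set of $v$ is open, connected and of full measure.

Let $x\in K^\sharp$. Choose a ball $B\Subset K$ centred at $x$ such that $v$ is injective on $\bar B$. Choose a ball $D$ centred at $v(x)$ whose closure misses $v(\partial B)$. Then $\deg(v,B,\cdot)=1$ on $D$. By uniform convergence, the same holds for $v_j$ when $j$ is large. Moreover, $B\cap v_j^{-1}(D)$ then contains a ball $B_x$ around $x$ that does not depend on $j$. Lemma~\ref{L:deg} gives rotations $R_j^x$ with
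\[
\|f_j-R_j^x\|_{L^q(B_x)}\le C\delta_j .
\]

Take a compact connected subset of $K^\sharp$ of measure larger than $1-\theta/2$. Cover it by finitely many balls $B_x$ centred in it. Their union $V$ is connected. If two of the balls overlap, their rotations differ by at most $\delta_j$ times a constant independent of $j$. Chaining the balls, we find rotations $R_j$ with $\|f_j-R_j\|_{L^q(V)}\le C'\delta_j$ for large $j$, where $C'$ does not depend on $j$. By Chebyshev's inequality,
\[
|\{|f_j-R_j|>j\delta_j\}|\le\theta/2+(C'/j)^q .
\]
This also holds if $\delta_j=0$. For large $j$ it contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rig}]
\step1 Lipschitz maps on a cube $K_0$.
Fix $q\in(1,p)$. We use the stopping-time argument of \cite{Le}. For a dyadic subcube $K$ of $K_0$ let $E_K$ be the exceptional set in Lemma~\ref{L:most}. The \emph{children} of $K$ are the maximal dyadic cubes $K'\subset K$ with $|E_K\cap K'|>2^{-n-1}|K'|$.

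The children cover $E_K$ up to a null set, and their total measure is at most $|K|/2$. By maximality, $|E_K\cap K'|\le|K'|/2$. So $K'$ contains a point outside $E_K\cup E_{K'}$, and thus
\[
|R_K-R_{K'}|\le a_K+a_{K'} .
\]
Let $\mathcal S$ consist of $K_0$ and all its descendants. Almost every $x$ lies in only finitely many cubes of $\mathcal S$, and lies outside the exceptional set of the smallest one. Hence
\[
|f-R_{K_0}|\le2\sum_{K\in\mathcal S}a_K1_K\qquad\text{a.e.}
\]
For $K\in\mathcal S$ let $K^*$ be $K$ minus its children. These sets are disjoint, and $|K^*|\ge|K|/2$. For $0\le g\in L^{p'}(K_0)$ the maximal theorem gives
\[
\int_{K_0}|f-R_{K_0}|g\le4\sum_{K\in\mathcal S}|K^*|\,a_K\fint_Kg\le C\int_{K_0}(\Max e^q)^{1/q}\Max g\le C\|e\|_{L^p}\|g\|_{L^{p'}} .
\]
By duality, $\|f-R_{K_0}\|_{L^p}\le C\|e\|_{L^p}$.

\step2 Sobolev maps on a cube.
We have $|\nabla u|\le L+Le$, so $|\nabla u|\le2Le$ on $\{|\nabla u|>2L\}$. Lipschitz truncation \cite[Proposition~A.1]{FJM} gives $\tilde u$ with $|\nabla\tilde u|\le CL$ and
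\[
\|\nabla u-\nabla\tilde u\|_{L^p}^p\le C\int_{\{|\nabla u|>2L\}}|\nabla u|^p\le C\|e\|_{L^p}^p .
\]
Truncate $v$ in the same way. Apply Step~1 to the truncated pair and use \eqref{equiv}.

\step3 Lipschitz domains.
The domain $U$ is a finite union of open sets $\Psi_i(K_0)$, with orientation-preserving bi-Lipschitz maps $\Psi_i$. Replace $(u,v,A)$ by $(u\circ\Psi_i,v\circ\Psi_i,(A\circ\Psi_i)\nabla\Psi_i)$. This replaces $e$ and $f$ by $e\circ\Psi_i$ and $f\circ\Psi_i$, and changes $L$ by a factor depending on $U$. Step~2 thus gives a rotation on each of the sets. On overlapping sets these rotations differ by at most $C\|e\|_{L^p(U)}$. Since $U$ is connected, the theorem follows.
\end{proof}

\subsection{Periodic case -- Proofs of Lemma~\ref{L:dich} and Proposition~\ref{P:per}}\label{S:pper}

\begin{proof}[Proof of Lemma~\ref{L:dich}]
Let $d$ be the infimum of $\|\dist(\nabla\varphi A^{-1},\SO3)\|_{L^2}$ over $\varphi\in H^1((0,2T)\times S;\R^3)$.

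Suppose $d>0$. For small $h$ we have $\dist(F(\Id+hB),\SO3)\ge\frac12\dist(F,\SO3)-Ch$. Summing over the $\lfloor\ell/(2Th)\rfloor$ disjoint double periods in $\Omega$ gives $\liminf_hh^2\inf\I^h>0$.

Suppose $d=0$. Choose $\varphi_j$ for which the above norm is at most $2^{-j}$. By Theorem~\ref{T:rig} we can rotate these maps successively so that $\|\nabla\varphi_{j+1}-\nabla\varphi_j\|_{L^2}\le C2^{-j}$. In the limit we obtain a natural state on $(0,2T)\times S$. By Theorem~\ref{T:rig}, two natural states on a finite cylinder differ by a rigid motion. So the translates of this state by multiples of $Te_1$ can be glued, after rigid motions, to a natural state $\varphi$ on $\Sigma$, and $\varphi$ is unique up to a rigid motion. Applying uniqueness to $\varphi(\cdot+Te_1)$ gives $\Theta$ and $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:per}]
\step1 The equation on $\Sigma$.
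Translation by $Te_1$ multiplies $P$, $z$ and $\tau$ by $\Theta$. Hence
\[
G(\sigma\xi)=(G\xi)(\cdot-Te_1),\qquad\hat k(\sigma\xi)=\hat\Theta\,\hat k(\xi)(\cdot-T).
\]
Let $M\in\R^5$, and let $D\xi$ have bounded support. Then $\Xi[N]=\sum_{j\in\mathbb Z}(N\cdot\hat\Theta^jM)\sigma^j\xi$ defines an element of $\mathbf X_\Theta$. Insert it into \eqref{cell} and use $\chi^\eta[\hat\Theta^jM]=\sigma^j\chi^\eta[M]$. Summing over $j$ gives
\begin{equation}\label{whole}
\bb^\eta_\R(\chi^\eta[M],\xi)=\int_\R M\cdot\hat k(\xi).
\end{equation}

\step2 Identification of the limits.
Extend $k_h$ by the fifth component $-\int_S\mathbb LB\cdot G_h\xi$, and call the result $\hat k_h$. Define correctors $\chi_h^\eta$ for loads in $L^2(\omega;\R^5)$ by \eqref{corr} with $\hat k_h$. Rescale $\chi^\eta[M]=(\kappa,w)$ to
\[
\chi_h=\big(\kappa(x_1/h),\,hw(x_1/h,\bar x)\big).
\]
This sequence is bounded. By \eqref{whole}, the computation \eqref{local} applies to it for $\phi\in C_c^1(\omega)$. Thus $\|\phi\diamond\chi_h-\chi_h^\eta[\phi M]\|_h\to0$.

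The mean of $\hat k(\chi^\eta[M])$ over $(jT,(j+1)T)$ is $\hat\Theta^j\CC_0^\eta\hat\Theta^{-j}M$. Therefore
\[
\hat k_h(\chi_h^\eta[\phi M])\wto\phi\,\hat\CC^\eta M .
\]
By linearity and density, $\hat k_h(\chi_h^\eta[M])\wto\hat\CC^\eta M$ for all $M\in L^2(\omega;\R^5)$, along the whole sequence. The minimum in \eqref{f:m} equals $\mathcal Q_h(B_h)-\int_\omega e_5\cdot\hat k_h(\chi_h^\eta[e_5])$. Hence \eqref{f:C}--\eqref{f:m} give the existence of $\hat\CC$ and the stated formulas.

Since $\varphi(y+jTe_1)=\Theta^j\varphi(y)+\sum_{i=0}^{j-1}\Theta^ib$, the formula for $v'$ follows as well. None of these quantities depends on the subsequence, so the whole sequence $\Gamma$-converges.

\step3 Symmetry.
The symmetric matrix $\hat\CC$ commutes with $\hat\Theta$. If $\Theta^2\ne\Id$, it therefore preserves the plane $\nu^\perp\times\{(0,0)\}$ and its orthogonal complement. On this plane it commutes with a rotation by an angle different from $0$ and $\pi$, so it is a multiple of the identity there. Thus $\kappa_\eff$ is parallel to $\nu$, and \eqref{iso} follows.
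\end{proof}

\subsection{Locking layer -- Proof of Proposition~\ref{P:counter}}\label{S:pcounter}

\begin{proof}
For $\xi=(te_2,0)$ we have $R^t\nabla_hU_h(\xi)=\diag(1+htx_3,1,1)$. If $t\le0$, this sequence has bounded energy.

Conversely, let $u_h$ have bounded energy and limit strain $(\kappa,a)$, possibly along a subsequence. By Proposition~\ref{P:comp} we may assume $u_h=U_h(\kappa_h,w_h)$ with an admissible sequence. Finite energy forces $|\partial_1u_h|\le1$ a.e.\ in the layer. Since
\[
R_h^t\partial_1u_h=e_1+h\partial_1w_h+h\kappa_h\times\big((0,\bar x)+w_h^\circ\big),
\]
we have $e_1\cdot\big(\partial_1w_h+\kappa_h\times((0,\bar x)+w_h^\circ)\big)\le0$ there.

Let $q_h(x_1)$ be the mean of $w_h^\circ$ over the cross-section of the layer. The trace inequality on the lines $\{x_3=\text{const}\}$ gives $\|q_h\|_{L^2(\omega)}\le C\|\bar\nabla w_h\|_{L^2}\le Ch$. Averaging the preceding inequality, we obtain
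\[
e_1\cdot\av{w_h}'+\tfrac12\kappa_h\cdot e_2+e_1\cdot(q_h'+\kappa_h\times q_h)\le0 .
\]
The last term tends to $0$ in the sense of distributions. Hence $a+\frac12\kappa\cdot e_2\le0$, which excludes $t>0$.

The strains for which a functional of the form \eqref{limit} is finite form an affine space. An affine space cannot meet a line in a half-line, so the last assertion follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Ball} J.~M.~Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.
\bibitem{BNS} R.~Bauer, S.~Neukamm, M.~Sch\"affner, Derivation of a homogenized bending--torsion theory for rods with micro-heterogeneous prestrain, arXiv:1903.08290.
\bibitem{CM} P.~G.~Ciarlet, C.~Mardare, Continuity of a deformation in $H^1$ as a function of its Cauchy--Green tensor in $L^1$, \emph{J. Nonlinear Sci.} 14 (2004), 415--427.
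\bibitem{CRS} M.~Cicalese, M.~Ruf, F.~Solombrino, On global and local minimizers of prestrained thin elastic rods, arXiv:1606.04524.
\bibitem{CDM} S.~Conti, G.~Dolzmann, S.~M\"uller, Optimal rigidity estimates for maps of a compact Riemannian manifold to itself, \emph{SIAM J. Math. Anal.} 56 (2024).
\bibitem{CS} S.~Conti, B.~Schweizer, Rigidity and Gamma convergence for solid-solid phase transitions with SO(2) invariance, \emph{Comm. Pure Appl. Math.} 59 (2006), 830--868.
\bibitem{FG} I.~Fonseca, W.~Gangbo, \emph{Degree Theory in Analysis and Applications}, Oxford University Press, 1995.
\bibitem{FMP} I.~Fonseca, S.~M\"uller, P.~Pedregal, Analysis of concentration and oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.
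\bibitem{KM} S.~Kehrbaum, J.~H.~Maddocks, Effective properties of elastic rods with high intrinsic twist, \emph{Proc. 16th IMACS World Congress}, 2000.
\bibitem{KO} R.~V.~Kohn, E.~O'Brien, On the bending and twisting of rods with misfit, \emph{J. Elasticity} 130 (2018).
\bibitem{KMS} R.~Kupferman, C.~Maor, A.~Shachar, Reshetnyak rigidity for Riemannian manifolds, arXiv:1701.08892.
\bibitem{KS} R.~Kupferman, J.~P.~Solomon, A Riemannian approach to reduced plate, shell, and rod theories, \emph{J. Funct. Anal.} 266 (2014).
\bibitem{Le} A.~K.~Lerner, A pointwise estimate for the local sharp maximal function with applications to singular integrals, \emph{Bull. London Math. Soc.} 42 (2010).
\bibitem{LP} M.~Lewicka, M.~R.~Pakzad, Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics, arXiv:0907.1857.
\bibitem{Lo1} A.~Lorent, On functions whose symmetric part of gradient agree and a generalization of Reshetnyak's compactness theorem, arXiv:1105.3993.
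\bibitem{Lo2} A.~Lorent, Rigidity of pairs of quasiregular mappings whose symmetric part of gradient are close, arXiv:1312.0339.
\bibitem{MV} M.~Marohni\'c, I.~Vel\v ci\'c, General homogenization of bending-torsion theory for inextensible rods from 3D elasticity, arXiv:1402.4514.
\bibitem{MM} M.~G.~Mora, S.~M\"uller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 18 (2003).
\bibitem{N12} S.~Neukamm, Rigorous derivation of a homogenized bending-torsion theory for inextensible rods from three-dimensional elasticity, \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{NR} S.~Neukamm, K.~Richter, Linearization and homogenization of nonlinear elasticity close to stress-free joints, arXiv:2406.04831.
\bibitem{Ri} S.~Rickman, \emph{Quasiregular Mappings}, Springer, 1993.
\bibitem{Sca} L.~Scardia, The nonlinear bending-torsion theory for curved rods as $\Gamma$-limit of three-dimensional elasticity, arXiv:0803.0923.
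\bibitem{St} J.-O.~Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, \emph{Indiana Univ. Math. J.} 28 (1979).
\bibitem{Va} J.~V\"ais\"al\"a, Discrete open mappings on manifolds, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 392 (1966).
\end{thebibliography}

\end{document}
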